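# Collective Breakdown of Microwave Shielding in Self-Bound Clusters of Dipolar Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interaction between microwave-shielded polar molecules is known to be non-additive for three and four molecules. In this work, we treat the full many-body potential energy analytically for any number $N$ of molecules and show that non-additivity can remove the shield altogether. For a large triangular monolayer with detuning $\delta\ge5\Omega/6$, where $\Omega$ is the Rabi frequency, we prove that the shielded surface falls strictly under compression until it crosses a surface containing dark-state molecules. No barrier precedes this exact crossing, and at the energy minimum a finite fraction of the molecules is dark. For $\delta\ge3\Omega$, we also bound the adiabatic gap of every deep equilibrium configuration in three dimensions. At a global minimum it is at most $3.1\,\Omega^2/\delta$ as $N\to\infty$, compared with more than $\delta$ for separated molecules. At large detuning, four molecules on a square already lose their barrier.

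## I. Introduction

A blue-detuned microwave (MW) field can protect ultracold polar molecules from short-range loss [1,2]. The molecules are prepared in their highest dressed state. When two of them approach, a repulsive barrier stops them while a gap still separates their potential energy surface (PES) from the lower ones. This technique and its two-field extension have produced degenerate Fermi gases [3], Bose–Einstein condensates [4], and droplets [5].

Outside the barrier, the pair potential [6] has an attractive well in the polarization plane. Simulations that sum this potential over pairs predict self-bound crystalline layers [7,8]. They presuppose that the highest PES stays isolated from the others in the bound phase.

Corrections to pairwise additivity were derived perturbatively by Büchler *et al.* [9]. Prieschl, Schindewolf, and Zillich [10] diagonalized the rotational Hamiltonian of three and four molecules and found large corrections in the well. They also observed that the crossing with lower surfaces moves down in energy from $N=3$ to $N=4$, and they left $N>4$ open. Yang and Karman [11] subsequently obtained the second-order three-body potential for double MW shielding. They noted that the total second-order energy is positive, which is consistent with an intact shield. None of these works decides whether the shield survives in a large bound cluster.

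In this paper, we show for single-MW shielding that it need not survive. We use the Hamiltonian of Ref. [10], with no truncation in body order, and our two main results are non-perturbative. The first covers the detunings $\delta\approx\Omega$ at which the measured loss in a single field is smallest [12].

The mechanism is related to the classical polarization catastrophe [13], which also occurs in two-dimensional crystals [14]. The neighbors of a molecule in a symmetric layer largely cancel the in-plane fields responsible for the barrier. Their couplings to the dark state polarized along $z$ all add, and this state rises collectively to meet the shielded one.

## II. Theory

### A. Hamiltonian

We set $\hbar=1$. Each molecule has a rotational ground state $|0\rangle$ and three $J=1$ states $|x\rangle,|y\rangle,|z\rangle$. Let $\mathbf b_i$ have the components $b_{i\alpha}=|0\rangle\langle\alpha|_i$, and let $\boldsymbol\varepsilon=(\hat x+i\hat y)/\sqrt2$. In Cartesian form, the rotating-wave Hamiltonian of Ref. [10] is

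$$H=-\delta\hat N_e+\hat D+\hat V,\tag{1}$$

$$\hat N_e=\sum_i\mathbf b_i^\dagger\!\cdot\mathbf b_i,\qquad \hat D=\frac\Omega2\sum_i(\boldsymbol\varepsilon^*\!\cdot\mathbf b_i+{\rm H.c.}),\qquad \hat V=\sum_{i\ne j}\mathbf b_i^\dagger\!\cdot T_{ij}\mathbf b_j .$$

Here $T_{ij}=C(1-3\hat{\mathbf r}_{ij}\hat{\mathbf r}_{ij}^T)/r_{ij}^3$ and $T_{ii}=0$, with $C=d^2/12\pi\varepsilon_0$ for a permanent dipole moment $d$. The highest dressed state of one molecule has the energy

$$\lambda_+=\tfrac12\big(\sqrt{\delta^2+\Omega^2}-\delta\big)\le\Omega^2/4\delta .$$

We write $E$ for the highest eigenvalue of $H$ and call its eigenvectors *top states*. The PES is $E-N\lambda_+$. The gap to the next eigenvalue is $\Delta$, with $\Delta=0$ if $E$ is degenerate. For separated molecules, $\Delta=\lambda_++\delta$.

In a top state, we denote the expectation values of $\hat N_e,\hat D,\hat V$ by $n,D,V$, so that $E=D+V-\delta n$. The population of $|\alpha\rangle$, summed over all molecules, is $N_\alpha$.

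### B. Uniform compression

Rescaling all distances multiplies $\hat V$ by a positive number. As a maximum of linear functions, $E$ is convex in this number. It diverges under strong compression, because $\hat V$ is nonzero and traceless.

By degenerate perturbation theory, the one-sided logarithmic derivatives of $E$ are the extreme values of $V$ among the top states. At a minimum with respect to rescaling, some mixture of top states therefore has $V=0$. Convexity also gives $E\le N\lambda_+$ there.

### C. Sum rules

Every top state obeys two sum rules, which are derived in Appendix A. Let $D_\alpha$ be the part of $D$ that contains $b_{i\alpha}$ and $b_{i\alpha}^\dagger$, so that $D_z=0$. Let $R_\alpha={\rm Re}\sum_{i\ne j}\langle b_{i\alpha}^\dagger(T_{ij}\mathbf b_j)_\alpha\rangle$, so that $\sum_\alpha R_\alpha=V$. The first rule is

$$\tfrac12D_\alpha+R_\alpha\ge\delta N_\alpha .\tag{2}$$

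Summing over $\alpha$ and eliminating $D$ gives

$$\delta n\le E+V.\tag{3}$$

For a vector $\mathbf B$ of single-molecule operators, we define

$$Q[\mathbf B]=\sum_{i\ne j}\langle\mathbf B_i^\dagger\cdot T_{ij}\mathbf B_j\rangle .$$

The second rule is a single-mode bound of Feynman's type [15] for the uniform dark excitation. With $A_\alpha=\delta_{\alpha z}|0\rangle\langle0|-|z\rangle\langle\alpha|$, it reads

$$Q[\mathbf A]\le(\delta-\Delta)(N-n-N_z)+\tfrac12D+V+R_z .\tag{4}$$

### D. Energy bounds in the polarization plane

For molecules in the $xy$-plane, $T$ splits into an in-plane block $T^\parallel$ and a $zz$ block $G_{ij}=C/r_{ij}^3$. The number $\hat N_z$ of molecules in the dark state $|z\rangle$ is then conserved, and the shielded state has $N_z=0$.

For a lower bound, put every molecule in the state $\cos\theta|0\rangle+\sin\theta|\boldsymbol\nu\rangle$, with $\boldsymbol\nu=\sqrt{2/3}\,\boldsymbol\varepsilon+\sqrt{1/3}\,\hat z$. The interaction energy vanishes, because $\boldsymbol\varepsilon^*\!\cdot T_{ij}\boldsymbol\varepsilon=-G_{ij}/2$. Optimizing $\theta$ yields

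$$E\ge Ne_1,\qquad e_1=\tfrac12\Big(\sqrt{\delta^2+2\Omega^2/3}-\delta\Big).\tag{5}$$

For an upper bound, suppose that $T^\parallel<\delta$ and $G\le\delta+\mu$ as matrices. Then $M=(\delta-T^\parallel)\oplus(\delta+\mu-G)$ is non-negative. Let $u$ be the vector equal to $\boldsymbol\varepsilon$ on every site, and set $p=\frac\Omega2(\delta-T^\parallel)^{-1}u$. Completing the square gives

$$H-\mu\hat N_z=p^\dagger Mp-(b-p)^\dagger M(b-p)\le\frac{\Omega^2}4\,u^\dagger(\delta-T^\parallel)^{-1}u .\tag{6}$$

The right-hand side has the form of a classical induced-dipole energy [16]. Equation (6) is nevertheless an operator inequality for the four-level molecules. In particular, it bounds the sector $N_z=0$ at densities where that sector no longer contains a top state.

## III. Results

### A. Planar crystals

Consider $N$ sites $\Lambda$ of a triangular lattice with spacing $a$ in the $xy$-plane. We measure compression by

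$$\Gamma=SC/a^3,\qquad S=\sum_{\mathbf R\ne0}(a/R)^3=11.034\ldots,$$

where $S$ is Topping's lattice sum [17]. We measure the boundary by

$$\beta=\frac1{N\Gamma}\sum_{i\in\Lambda}\sigma_i,\qquad\sigma_i=\sum_{j\notin\Lambda}G_{ij}\le\Gamma .$$

The number $\beta$ does not depend on $a$. The ratio $\sigma_i/\Gamma$ decays at least as the inverse distance from the edge, so the $N$ sites closest to a point have $\beta=O(N^{-1/2}\ln N)$.

We also set $e_2=\Omega^2/(7.22\,\delta)$. For $\delta\ge5\Omega/6$,

$$e_1=\frac{\Omega^2}{3\big(\delta+\sqrt{\delta^2+2\Omega^2/3}\big)}\ge\frac{\Omega^2}{7.2\,\delta}>e_2 .$$

**Result 1.** *Let $\delta\ge5\Omega/6$, and let $\beta$ be smaller than a positive constant that depends only on $\Omega/\delta$. Then there are numbers*

$$f=\frac{e_1-e_2}{0.61\,\delta}-O(\beta)>0,\qquad \delta\le\Gamma_c\le\min\Big\{1.61\,\delta,\ \frac{\delta}{1-\Omega^2/3\delta^2}+O(\beta\delta)\Big\}\tag{7}$$

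*with the following properties.*

1. *For $\Gamma<\Gamma_c$, all top states have $N_z=0$. At $\Gamma_c$, this level is exactly degenerate with a level having $N_z\ge1$.*
2. *No barrier precedes the crossing: the slope of $E(\Gamma)$ is at most $-fN$ throughout $0<\Gamma<\Gamma_c$.*
3. *At every minimum of $E(\Gamma)$, there is a top state with $N_z\ge fN$.*

The derivation rests on the fact that the in-plane modes are much harder to destabilize than the dark mode. We have

$$G\le\Gamma,\qquad T^\parallel\le0.621\,\Gamma .\tag{8}$$

The first bound follows from the row sums of $G$, and the second is proved in Appendix B. Thus Eq. (6) applies up to $\Gamma_2=1.61\,\delta$, with $\mu=\max(0,\Gamma-\delta)$.

To evaluate it, set $w=\delta+\Gamma/2$ and $K=T^\parallel+\Gamma/2$. Sixfold symmetry gives $\sum_jT_{ij}\boldsymbol\varepsilon=-\Gamma\boldsymbol\varepsilon/2$ on the infinite lattice, and so $(Ku)_i=-\sum_{j\notin\Lambda}T_{ij}\boldsymbol\varepsilon$. It follows that $u^\dagger Ku=\beta N\Gamma/2$ and $|Ku|^2\le4\beta N\Gamma^2$. We insert these into the identity

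$$(\delta-T^\parallel)^{-1}=\frac1w+\frac{K+K(\delta-T^\parallel)^{-1}K}{w^2}$$

and obtain

$$H-\mu\hat N_z\le\frac{N\Omega^2}{4\delta+2\Gamma}\,[1+O(\beta)],\qquad\Gamma\le\Gamma_2 .\tag{9}$$

*Existence of the crossing.* Let $E_0(\Gamma)$ be the highest eigenvalue with $N_z=0$. Equation (2) for $\alpha=z$ gives $\delta N_z\le R_z\le\Gamma N_z$, so every top state has $N_z=0$ when $\Gamma<\delta$. On the other hand, Eqs. (9) and (5) give, for small $\beta$,

$$E_0(\Gamma_2)\le Ne_2[1+O(\beta)]<Ne_1\le E(\Gamma_2).\tag{10}$$

By continuity, there is a first value $\Gamma_c\in[\delta,\Gamma_2)$ at which a level with $N_z\ge1$ reaches $E_0$. This is property 1.

*Absence of a barrier.* The function $E_0$ is convex, and $E_0(\Gamma_c)=E(\Gamma_c)\ge Ne_1$. Its slopes on $(0,\Gamma_c]$ are therefore at most

$$\frac{E_0(\Gamma_2)-E_0(\Gamma_c)}{\Gamma_2-\Gamma_c}\le-N\,\frac{e_1-e_2[1+O(\beta)]}{0.61\,\delta}=-fN .$$

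This is property 2.

*Dark fraction.* At a minimum of $E$, take the mixture of top states with $V=0$ from Sec. II B. Its energy is at least $Ne_1$, and this energy does not change if we evaluate it with the Hamiltonian at $\Gamma_2$. Equation (9) then gives

$$Ne_1\le Ne_2[1+O(\beta)]+0.61\,\delta\,\langle\hat N_z\rangle .$$

Since $\hat N_z$ commutes with $H$, property 3 follows.

*Location of the crossing.* Take the top state with $N_z=0$ at $\Gamma_c$. The slope bound gives $V<0$, so $\delta n\le E$ by Eq. (3). With $P_i=|0\rangle\langle0|_i$ and $P_iP_j\ge P_i+P_j-1$, we have

$$Q[\mathbf A]=\sum_{i\ne j}G_{ij}\langle P_iP_j\rangle\ge\Gamma_c\,[(1-\beta)N-2n].$$

In Eq. (4), $R_z=0$ and $\frac12D+V=\frac12(E+\delta n+V)\le\frac12(E+\delta n)$. Hence

$$(1-\beta)N\Gamma_c\le\delta N+\tfrac12E+(2\Gamma_c-\tfrac12\delta)\,n\le\delta N+2\Gamma_cE/\delta .$$

Property 2 and Eq. (9) at $\Gamma=\delta$ give

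$$E(\Gamma_c)\le E(\delta)\le\frac{N\Omega^2}{6\delta}[1+O(\beta)].\tag{11}$$

Substituting this completes Eq. (7) and the derivation.

For $\delta=\Omega$ and $N\to\infty$, the crossing lies between $\Gamma=\delta$ and $1.5\,\delta$. By Eq. (11), it is at least $0.04\,\Omega$ per molecule *below* the dissociation threshold. For NaK ($d=2.72$ D) at $\delta=\Omega=2\pi\times10$ MHz, the critical spacing is between 64 and 75 nm.

### B. 3D configurations

Outside the plane, $\hat N_z$ is not conserved and the crossing can be avoided. One might hope that a buckled or otherwise different cluster combines deep binding with a large gap. The following bound excludes this at large detuning. It assumes no symmetry and no minimum distance between the molecules.

**Result 2.** *Let $\delta\ge3\Omega$. Consider any configuration of any number $N$ of molecules in three dimensions at which $E$ has a minimum with respect to uniform rescaling. If $E\le(1+\eta)N\Omega^2/6\delta$ with $\eta\ge0$, then*

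$$\Delta\le3.5\,\eta\,\delta+3.1\,\Omega^2/\delta .\tag{12}$$

By Eq. (11), a round triangular patch reaches $\eta=O(N^{-1/2}\ln N)$. Every equilibrium configuration that is at least as deep, and in particular every global minimum of the PES, therefore has

$$\Delta\le3.1\,\Omega^2/\delta+O(\delta N^{-1/2}\ln N).\tag{13}$$

At $\delta=10\,\Omega$, no more than about 3% of the gap of separated molecules survives as $N\to\infty$.

To derive Eq. (12), we may assume $\Delta>0$. The top state is then unique and has $V=0$, so $D=E+\delta n$ and $\delta n\le E$. Equation (2) for $\alpha=x,y$ gives

$$R_z=-R_x-R_y\le\tfrac12D-\delta(n-N_z).$$

With $\kappa=1-(n+N_z)/N$, Eq. (4) becomes

$$Q[\mathbf A]\le\delta(N-n)+E-\Delta\kappa N .\tag{14}$$

Next we use the tracelessness of $T_{ij}$. It allows us to build trial states whose average interaction energy is exactly a negative multiple of $Q[\mathbf A]$. As shown in Appendix C, they give

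$$E\ge\Omega y\kappa N-\frac{\delta y^2}{c^2}\Big(N+\frac n2\Big)-\frac{y^2}2Q[\mathbf A]\tag{15}$$

for all $c,y>0$ with $c^2(1-c^2)=3y^2$.

Set $r=\Omega/\delta\le1/3$ and $\bar e=E/N\delta$. We choose $y=r/3$ and take the larger root $c^2$. Inserting Eq. (14) into Eq. (15) yields

$$\kappa\,\frac\Delta\delta\le\frac{18\bar e}{r^2}-3+6(1-\kappa)+\Big(2+\frac nN\Big)\Big(\frac1{c^2}-1\Big)+\bar e .$$

Here $n/N\le\bar e\le r^2/4\le1/36$, so $1-\kappa\le2\bar e$ and $\kappa\ge17/18$. Moreover $c^2\ge0.96$, so $c^{-2}-1=r^2/3c^4\le0.362\,r^2$. Therefore

$$\frac{17}{18}\frac\Delta\delta\le3\eta+\frac{13}6(1+\eta)r^2+0.735\,r^2\le3.25\,\eta+2.91\,r^2,$$

which proves Eq. (12).

### C. Small clusters and the pairwise approximation

The limit $\Omega/\delta\to0$ permits a direct comparison with pair potentials. For a fixed planar cluster with $T<\delta$, perturbation theory in $\Omega$ shows that $E$ equals the right-hand side of Eq. (6) up to $O(\Omega^4)$. We use $x=C/(\delta a^3)$, where $a$ is the nearest-neighbor distance, and give energies per molecule in units of $\Omega^2/4\delta$.

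For two molecules, the potential is

$$v(x)=\frac12\Big(\frac1{1+2x}+\frac1{1-x}\Big)-1 .$$

Its minimum is at $x=0.121$. The first crossing occurs only at $x=1/2$, high on the barrier, where $v=+1/4$.

For the crystal, Eq. (7) places the crossing at $x=1/S=0.091$. The shield thus fails at a spacing 10% *larger* than the equilibrium distance of a pair.

The pairwise sum $\sum_{\mathbf R}v(xa^3/R^3)$ shows no sign of this. Since $v'(0)=-1/2$ and $v''\le5$ on $[0,0.2]$, its slope on this interval is at most $-S/2+5S_6x$, where $S_6=\sum(a/R)^6=6.376$. The sum keeps falling until at least $x=0.17$. It therefore puts the equilibrium of the classical crystal well beyond the crossing.

The barrier also disappears for the square studied in Ref. [10]. Let $s=2^{-3/2}$. In the basis of radial and tangential polarizations, the eigenvalues of $T^\parallel$, in units of $C/a^3$, are

$$3+2s,\quad3-s,\quad-3+2s,\quad-3-s,\quad-\tfrac s2\pm\sqrt{1+\tfrac{9}{32}}\ \ (\text{twice each}).$$

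Those of $G$ are at most $2+s$. The largest of all belongs to the mode in which every polarization points radially outward. At $\Omega=0$, this excitation crosses the unexcited state at $x_0=1/(3+2s)=0.270$. All other levels lie strictly lower at $x_0$, because a multiple occupation of this mode would require two excitations on one molecule.

A quarter turn of the square, combined with a phase $e^{\pm i\pi\hat N_e/2}$, commutes with $H$ for every $\Omega$. The two crossing states have different eigenvalues under this symmetry. Their transversal crossing therefore stays exact for small $\Omega$.

The vector $u$ lies in a two-dimensional invariant subspace of $T^\parallel$. There the diagonal entries are $-(1+s/2)$ and $1-s/2$, and the off-diagonal entry has modulus $3s/2$. The shielded surface is thus

$$v_\square(x)=\Big[1+\Big(1+\frac s2\Big)x-\frac9{32}\,\frac{x^2}{1-(1-s/2)x}\Big]^{-1}-1 .$$

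The derivative of the bracket exceeds $0.9$ on $[0,0.3]$, so $v_\square$ is still falling at $x_0$. The corrections are analytic in $x$ and of relative order $\Omega^2/\delta^2$. For all sufficiently large $\delta/\Omega$, the minimum of the square's PES under compression is therefore a cusp at an exact level crossing.

## IV. Conclusions

We have shown that non-additivity changes the PES of single-MW-shielded molecules qualitatively. For $\delta\ge5\Omega/6$, a large triangular layer can be compressed from infinite separation to an exact crossing without ever going uphill. For $\delta\ge3\Omega$, the deepest minima of large clusters have a gap of at most $3.1\,\Omega^2/\delta$, up to finite-size corrections, whatever their shape. Near such configurations, a description by a single adiabatic surface needs separate justification, even if that surface contains all many-body terms.

Our results have limits. They do not cover the nearly resonant value $\delta/\Omega=1/35$ used for the figures of Ref. [10]. At $\delta=0$, a product-state estimate suggests a dark-state crossing near $\Gamma=2\Omega/3$, but we have not proved this. Result 1 is asymptotic in the size of the layer, and our constants do not give a realistic threshold for $N$. Double MW shielding is not treated.

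Finally, like Ref. [10], we consider the PES at fixed positions. Zero-point motion may keep a weakly bound liquid at densities below the crossing, and we have not calculated loss rates. Equation (7) provides a simple test for future simulations of crystalline layers: whether the predicted spacing satisfies $SC/a^3<\Gamma_c$.

## Appendix A: Derivation of the sum rules

The terms of $H$ that act on molecule $i$ are

$$-\delta\,\mathbf b_i^\dagger\!\cdot\mathbf b_i+(\mathbf b_i^\dagger\!\cdot\mathbf W_i+{\rm H.c.}),\qquad\mathbf W_i=\tfrac\Omega2\boldsymbol\varepsilon+\sum_jT_{ij}\mathbf b_j .$$

Since $E-H\ge0$, a top state satisfies

$$0\le\langle b_{i\alpha}^\dagger(E-H)b_{i\alpha}\rangle=\langle b_{i\alpha}^\dagger[b_{i\alpha},H]\rangle=\langle b_{i\alpha}^\dagger W_{i\alpha}\rangle-\delta\langle b_{i\alpha}^\dagger b_{i\alpha}\rangle .$$

Summing the real part over $i$ gives Eq. (2).

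For the second rule, let $X=\sum_ib_{iz}^\dagger$ and define

$$\mathcal L(O)=\tfrac12\big([X^\dagger,[O,X]]+[X,[O,X^\dagger]]\big).$$

With $\tilde X=X-\langle X\rangle$, the definition of the gap implies

$$\begin{aligned}-\langle\mathcal L(H)\rangle&=\langle X^\dagger(E-H)X\rangle+\langle X(E-H)X^\dagger\rangle\\&\ge\Delta\langle\tilde X^\dagger\tilde X+\tilde X\tilde X^\dagger\rangle\ge\Delta\langle[X^\dagger,X]\rangle=\Delta(N-n-N_z).\end{aligned}$$

On a single molecule,

$$\mathcal L(\mathbf b^\dagger\!\cdot\mathbf b)=|0\rangle\langle0|-|z\rangle\langle z|,\qquad\mathcal L(b_\alpha)=-\tfrac12(1+\delta_{\alpha z})\,b_\alpha .$$

For $i\ne j$, we use $[b_{j\alpha},X]=A_{j\alpha}$ and $[b_{j\alpha},X^\dagger]=0$ to find

$$\mathcal L(b_{i\alpha}^\dagger b_{j\alpha'})=\mathcal L(b_{i\alpha}^\dagger)\,b_{j\alpha'}+b_{i\alpha}^\dagger\,\mathcal L(b_{j\alpha'})+A_{i\alpha}^\dagger A_{j\alpha'} .$$

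Collecting the terms gives

$$\langle\mathcal L(H)\rangle=-\delta(N-n-N_z)-\tfrac12D-V-R_z+Q[\mathbf A],$$

and Eq. (4) follows.

## Appendix B: The in-plane dipole matrix of the triangular lattice

We set $a=C=1$ and use Onsager's device of smearing the charges [18]. Two uniformly charged balls of unit charge and radius $\rho$ have the Coulomb energy $U=1/r$ for $r\ge2\rho$. At shorter distances,

$$U=\frac1\rho\Big(\frac65-\frac{r^2}{2\rho^2}+\frac{3r^3}{16\rho^3}-\frac{r^5}{160\rho^5}\Big).$$

The Fourier transform of $U$ is non-negative, so $-\nabla\nabla U$ is a positive semidefinite kernel.

We choose $\rho=\sqrt3/2$. The kernel then equals $T_{ij}$ beyond nearest neighbors, and at $r=0$ it equals $t_0=8/(3\sqrt3)$ times the identity. For nearest neighbors,

$$T_{ij}+\nabla\nabla U=t_1-t_2\,\hat{\mathbf r}\hat{\mathbf r}^T,\qquad t_1=\tfrac{52}{27}-t_0,\qquad t_2=\tfrac{20}9 .$$

For arbitrary complex vectors $\mathbf v_i$, we thus have

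$$\sum_{i\ne j}\mathbf v_i^*\!\cdot T_{ij}\mathbf v_j\ge-t_0\sum_i|\mathbf v_i|^2+\sum_{\rm nn}\mathbf v_i^*\!\cdot(t_1-t_2\hat{\mathbf r}\hat{\mathbf r}^T)\mathbf v_j,\tag{B1}$$

where "nn" denotes ordered pairs of nearest neighbors.

Tracelessness turns this into an upper bound. For in-plane vectors,

$$\mathbf v_i^*\!\cdot T_{ij}\mathbf v_j=-(\hat z\times\mathbf v_i)^*\!\cdot T_{ij}(\hat z\times\mathbf v_j)-G_{ij}\,\mathbf v_i^*\!\cdot\mathbf v_j .$$

Applying Eq. (B1) to the three fields $\hat z\times\mathbf v$, $v_x\hat z$, and $v_y\hat z$ gives

$$\sum_{i\ne j}\mathbf v_i^*\!\cdot T_{ij}\mathbf v_j\le2t_0\sum_i|\mathbf v_i|^2+\sum_{\rm nn}\mathbf v_i^*\!\cdot(\gamma-t_2\hat{\mathbf r}\hat{\mathbf r}^T)\mathbf v_j .$$

Here $\gamma=t_2-2t_1=1.449\ldots$, which satisfies $0<\gamma<3t_2/4$.

We extend $\mathbf v$ by zero outside $\Lambda$ and Fourier transform. Let $\mathbf a_1,\mathbf a_2,\mathbf a_3$ be bond vectors that sum to zero, so that $\sum_m\mathbf a_m\mathbf a_m^T=3/2$. Define

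$$d_m=1-\cos(\mathbf k\cdot\mathbf a_m),\qquad\tau=\sum_md_m,\qquad Y=\sum_md_m\,\mathbf a_m\mathbf a_m^T .$$

The nearest-neighbor term becomes the matrix $6\gamma-3t_2-2\gamma\tau+2t_2Y$.

Since $d_m\le2$, we have $Y\le3$. In addition, the numbers $\sqrt{d_m}=\sqrt2\,|\sin(\mathbf k\cdot\mathbf a_m/2)|$ satisfy the triangle inequalities. Heron's formula then gives $4\sum_{m<l}d_md_l\ge\tau^2$, and so

$$\det Y=\tfrac34\sum_{m<l}d_md_l\ge\tfrac3{16}\tau^2 .$$

As ${\rm tr}\,Y=\tau$, this implies $Y\le3\tau/4$.

The function $-2\gamma\tau+2t_2\min(3,3\tau/4)$ is largest at $\tau=4$. The nearest-neighbor term is therefore at most $3t_2-2\gamma=t_2+4t_1$. Altogether,

$$T^\parallel\le2t_0+t_2+4t_1=\frac{268}{27}-\frac{16}{3\sqrt3}=6.8467\ldots<0.621\,S .$$

## Appendix C: Trial states for arbitrary configurations

Let $\mathbf B$ be a vector of single-molecule operators with $\mathbf B^\dagger\!\cdot\mathbf B\le3$, and let $c^2(1-c^2)=3y^2$. We map one molecule into a molecule plus an eight-dimensional auxiliary space by

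$$I\phi=|0\rangle\otimes(c\phi\oplus Z\phi)+\frac yc\sum_\alpha|\alpha\rangle\otimes(B_\alpha\phi\oplus0),$$

where $Z=[1-c^2-(y/c)^2\mathbf B^\dagger\!\cdot\mathbf B]^{1/2}$. This map is an isometry, and it satisfies

$$I^\dagger\mathbf b\,I=y\mathbf B,\qquad I^\dagger\mathbf b^\dagger\!\cdot\mathbf b\,I=(y/c)^2\,\mathbf B^\dagger\!\cdot\mathbf B .$$

We apply $I$ to every molecule of the top state and trace out the auxiliary spaces. The energy of the resulting state cannot exceed $E$, so

$$E\ge\Omega y\sum_i{\rm Re}\langle\boldsymbol\varepsilon^*\!\cdot\mathbf B_i\rangle-\frac{\delta y^2}{c^2}\sum_i\langle\mathbf B_i^\dagger\!\cdot\mathbf B_i\rangle+y^2Q[\mathbf B].\tag{C1}$$

Two identities guide the choice of $\mathbf B$. First, $T_{ij}$ is symmetric and traceless, which gives

$$Q[\hat x\times\mathbf A]+Q[\hat y\times\mathbf A]+Q[\hat z\times\mathbf A]=-Q[\mathbf A].$$

Second, $Q$ is unchanged when all components of its argument are replaced by their adjoints, because operators on different molecules commute.

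With $|\sigma_\pm\rangle=(|x\rangle\pm i|y\rangle)/\sqrt2$, define

$$\mathbf B^{(1)}=\boldsymbol\varepsilon A_z+\hat z\,|z\rangle\langle\sigma_-|,\qquad\mathbf B^{(2)}=\boldsymbol\varepsilon A_z+\hat z\,|\sigma_+\rangle\langle z|,\qquad\mathbf F=\hat z\times\mathbf A .$$

Here $\mathbf B^{(1)}=(\hat y\times\mathbf A-i\hat x\times\mathbf A)/\sqrt2$, and $\mathbf B^{(2)}$ is the adjoint of $(\hat y\times\mathbf A+i\hat x\times\mathbf A)/\sqrt2$. The two identities then give

$$Q[\mathbf B^{(1)}]+Q[\mathbf B^{(2)}]+Q[\mathbf F]=-Q[\mathbf A].$$

We use the four vectors $\mathbf B=\mathbf B^{(k)}\pm\mathbf F/\sqrt2$ with $k=1,2$. Writing $P_0,P_z,P_\pm$ for the projectors on $|0\rangle,|z\rangle,|\sigma_\pm\rangle$, we find

$$\mathbf B^{(1)\dagger}\!\cdot\mathbf B^{(1)}=P_0+P_z+P_-,\qquad\mathbf B^{(2)\dagger}\!\cdot\mathbf B^{(2)}=P_0+2P_z,\qquad\mathbf F^\dagger\!\cdot\mathbf F=P_++P_- .$$

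All four vectors are admissible, since the Cauchy–Schwarz inequality gives

$$\mathbf B^\dagger\!\cdot\mathbf B\le\tfrac32\big(\mathbf B^{(k)\dagger}\!\cdot\mathbf B^{(k)}+\mathbf F^\dagger\!\cdot\mathbf F\big)\le3 .$$

Their averages are

$$\overline{\boldsymbol\varepsilon^*\!\cdot\mathbf B}=P_0-P_z,\qquad\overline{\mathbf B^\dagger\!\cdot\mathbf B}=1+\tfrac12(P_z-P_+),\qquad\overline{Q[\mathbf B]}=-\tfrac12Q[\mathbf A].$$

Averaging Eq. (C1) over the four vectors and using $N_z\le n$ gives Eq. (15).
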